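\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Hyp}[equation]{Hypotheses}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
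\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\KK}{\mathsf{KK}}
\newcommand{\CI}{\mathsf{CI}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\Rep}{\mathrm{R}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\uE}{\underline{E}}
\newcommand{\Thick}[1]{\operatorname{Thick}\langle #1\rangle}
\newcommand{\tensThick}[1]{\operatorname{Thick}_\otimes\langle #1\rangle}
\newcommand{\Loc}[1]{\operatorname{Loc}\langle #1\rangle}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}

\begin{document}

\title{The covering problem in equivariant Kasparov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
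We study when the Balmer spectrum of the Kasparov category of a locally compact group is covered by the spectra of its compact subgroups. Dell'Ambrogio showed in 2010 that this covering property implies the Baum--Connes conjecture, and left open whether any non-compact group has it.
We prove that it holds precisely when the tensor unit is finitely built from compactly induced algebras.
For almost connected groups, reductive $p$-adic groups and discrete groups with a cocompact classifying space for proper actions, it is equivalent to the strong Baum--Connes conjecture.
In general it is strictly stronger: we determine the elementary amenable groups which have it, and $\bbZ\wr\bbZ$ is not one of them.
For a discrete group with the covering property, we identify the spectrum as the colimit of the spectra of the finite cyclic subgroups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
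\label{sec:intro}

\subsection*{Spectra and the Baum--Connes conjecture}
Let $G$ be a second countable locally compact group. Meyer and Nest \cite{MN06} organized Kasparov's equivariant KK-theory into a tensor triangulated category~$\KK^G$. It therefore has a spectrum $\Spc(\KK^G)$ in the sense of Balmer~\cite{Bal05}, whose points are the prime thick tensor ideals. Restricting actions to subgroups gives a continuous map
\begin{equation}\label{eq:cover}
\coprod_{H\leq G\ \mathrm{compact}} \Spc(\KK^H)\longrightarrow \Spc(\KK^G).
\end{equation}
We write $\Cov(G)$ for its image, and we say that $G$ has the \emph{covering property} if the map is surjective.

Dell'Ambrogio \cite[Thm.\,1.1]{Del10} proved that a group with the covering property satisfies the Baum--Connes conjecture, with all coefficients and for all functors on~$\KK^G$. In other words it satisfies the \emph{strong Baum--Connes conjecture}, by which we mean that an object of $\KK^G$ is zero as soon as its restrictions to all compact subgroups are zero. This theorem was the original motivation for applying tensor triangular geometry (\emph{tt-geometry}) to KK-theory.

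Its hypothesis, however, has remained unverified. It is pointed out in \cite[\S1]{Del10} that no non-compact group was known to satisfy it, and the surjectivity of~\eqref{eq:cover} still appears as conjectural in \cite[\S1]{DM21}. We know of no later example, not even $G=\bbZ$. The difficulty is that $\KK^G$ is not rigid and that none of the spaces in \eqref{eq:cover} has been computed. The existing calculations of spectra concern small subcategories of $\KK^G$ for compact groups.

Our goal is to decide when the covering property holds. It turns out that one can do so without knowing the spaces $\Spc(\KK^H)$.

\subsection*{Results for locally compact groups}
Let $\CI$ be the class of $G$-C*-algebras which are induced from a compact subgroup. The strong Baum--Connes conjecture says that the tensor unit $\unit=\bbC$ lies in the \emph{localizing} subcategory generated by~$\CI$. The covering property is the finite version of this statement:

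\begin{Thm}[see Theorem~\ref{Thm:criterion}]
\label{Thm:intro-criterion}
A group $G$ has the covering property if and only if $\unit$ lies in the thick subcategory of $\KK^G$ generated by~$\CI$. In this case, finitely many compact subgroups suffice to cover the spectrum.
\end{Thm}

Under a finiteness assumption, the two versions agree. Write $G_0$ for the identity component of~$G$. For a totally disconnected group~$T$, write $\uE T$ for the classifying $T$-CW-complex of the family of compact open subgroups.

\begin{Thm}[see Theorem~\ref{Thm:finite-dim}]
\label{Thm:intro-finite}
Suppose that $\uE(G/G_0)$ has a finite-dimensional model, and that every compact subgroup of $G/G_0$ is subconjugate to one of finitely many compact open subgroups. Then $\Cov(G)$ is open and closed in $\Spc(\KK^G)$, and $G$ has the covering property if and only if it satisfies the strong Baum--Connes conjecture.
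\end{Thm}

The hypotheses hold whenever $\uE(G/G_0)$ has a cocompact model. This includes almost connected groups, reductive $p$-adic groups, hyperbolic groups and arithmetic groups; see~\cite{Luc05}. By the theorem of Higson--Kasparov~\cite{HK01}, it follows that
\[
\bbZ^n,\quad \bbR^n,\quad \mathrm{SL}_2(\bbZ),\quad \mathrm{SL}_2(\bbQ_p),\quad \mathrm{SO}(n,1),\quad \mathrm{SU}(n,1)
\]
have the covering property, as do countable free groups and surface groups.

\subsection*{Results for discrete groups}
Now let $G$ be countable and discrete. Here we can describe the covered part of the spectrum, in the manner of Quillen's stratification theorem. Let $\cat C_G$ be the category of finite cyclic subgroups of $G$ and of the homomorphisms between them which are induced by conjugation in~$G$.

\begin{Thm}[see Theorem~\ref{Thm:colimit}]
\label{Thm:intro-colimit}
Restriction induces a continuous bijection
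\[
\colim_{C\in\cat C_G}\Spc(\KK^C)\longrightarrow\Cov(G).
\]
It is a homeomorphism if $G$ has finitely many conjugacy classes of elements of finite order.
\end{Thm}

For example $\Spc(\KK^G)\cong\Spc(\KK)$ when $G$ is $\bbZ^n$ or a free group.

The covering property also puts constraints on a group which have nothing to do with the Baum--Connes conjecture:

\begin{Thm}[see Theorems~\ref{Thm:obstructions} and~\ref{Thm:finite-dim}]
\label{Thm:intro-discrete}
If $G$ has the covering property, then:
\begin{enumerate}[\rm(a)]
\item $G$ satisfies the strong Baum--Connes conjecture.
\item $G$ has finitely many conjugacy classes of elements of finite order.
\item The finite subgroups of $G$ have bounded order.
\item $G$ has finite rational cohomological dimension.
\end{enumerate}
Conversely, if {\rm(a)--(c)} hold and $\uE G$ has a finite-dimensional model, then $G$ has the covering property.
\end{Thm}

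Part~(a) is Dell'Ambrogio's theorem. The other parts show that its converse fails, already for amenable groups:

\begin{Cor}[see Corollary~\ref{Cor:classes}]
A countable elementary amenable group has the covering property if and only if it has finite Hirsch length and satisfies {\rm(b)} and~{\rm(c)}. In particular $\bbQ^n$ has it, while $\bbQ/\bbZ$ and $\bbZ\wr\bbZ$ do not.
\end{Cor}

\begin{Rem}
Two questions remain open. Firstly, we do not compute $\Spc(\KK^C)$, even for the trivial group. Secondly, the criterion of Theorem~\ref{Thm:intro-criterion} applies to every group, but its translation into group theory leaves out the groups which satisfy (a)--(d) and yet have no finite-dimensional~$\uE G$. We do not know whether there are any.
\end{Rem}

\subsection*{Methods and earlier work}
In rigid categories, the image of a map of spectra was described by Balmer \cite{Bal18} as the support of a ring object, and Quillen stratification was obtained from separable extensions of finite degree in~\cite{Bal16}. For finite groups, the role of the thick ideal generated by induced objects was emphasized by Mathew--Naumann--Noel~\cite{MNN17}. The first two results do not apply here, because our categories are not rigid and $\Cont_0(G/H)$ is not unital. We replace them with Proposition~\ref{Prop:transfer}, which needs little more than a projection formula.

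The reduction from finite to cyclic subgroups rests on a theorem of Arano--Kubota \cite{AK18}, in the form given by Meyer--Nadareishvili~\cite{MN24}. Dell'Ambrogio and Martos \cite[\S6]{DM24} used it in the same way, to cover the spectrum of the compact cell algebras of a finite group. Our finite resolutions are an instance of the relative homological algebra of~\cite{Mey08}, and our obstructions come from the ghost lemma; see~\cite{Chr98}.

\section{Tensor triangular tools}
\label{sec:tt}

In this section $\cat K$ and $\cat L$ are essentially small tensor triangulated categories (\emph{tt-categories}). They are not assumed to be rigid. A \emph{tt-functor} is an exact symmetric monoidal functor. We denote by $\Thick{\cat E}$ and $\tensThick{\cat E}$ the thick subcategory and the thick tensor ideal generated by a class~$\cat E$.

\subsection{The spectrum}
The support of $A\in\cat K$ is $\supp(A)=\{\cat P\in\Spc(\cat K)\mid A\notin\cat P\}$. The space $\Spc(\cat K)$ is spectral, and its quasi-compact open subsets are the complements of supports. The specializations of a prime $\cat P$ are the primes contained in~$\cat P$. A tt-functor $F\colon\cat K\to\cat L$ induces a spectral map $\Spc(F)\colon\cat Q\mapsto F^{-1}(\cat Q)$. All of this is in~\cite{Bal05}, as is the following existence result.

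\begin{Lem}[{\cite[Lem.\,2.2]{Bal05}}]
\label{Lem:primes}
Let $\cat J$ be a thick tensor ideal, and let $\cat S$ be a class of objects which is multiplicative, that is, contains $\unit$ and is closed under~$\otimes$. If $\cat J\cap\cat S=\emptyset$, then some prime contains $\cat J$ and is disjoint from~$\cat S$.
\end{Lem}

In particular, a proper thick tensor ideal is contained in a prime, and an object with empty support is $\otimes$-nilpotent.

\subsection{Transfers}

\begin{Def}
\label{Def:transfer}
A \emph{transfer} for a tt-functor $F\colon\cat K\to\cat L$ is an exact functor $I\colon\cat L\to\cat K$ with the following two properties:
\begin{enumerate}
\item[(T1)] $I(F(A)\otimes B)\cong A\otimes I(B)$ for all $A\in\cat K$ and $B\in\cat L$.
\item[(T2)] There is a $\otimes$-invertible object $\omega\in\cat L$ such that $\omega\otimes B$ is a direct summand of $FI(B)$ for every $B\in\cat L$.
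\end{enumerate}
\end{Def}

\begin{Prop}
\label{Prop:transfer}
Let $I$ be a transfer for $F\colon\cat K\to\cat L$. Then:
\begin{enumerate}[\rm(a)]
\item $I(B)\in\tensThick{I(\unit)}$ for every $B\in\cat L$.
\item If $\cat Q\in\Spc(\cat L)$ and $B\notin\cat Q$, then $I(B)\notin F^{-1}(\cat Q)$.
\item The image of $\Spc(F)$ is $\supp(I(\unit))$.
\item The map $\Spc(F)$ is closed.
\end{enumerate}
\end{Prop}

\begin{proof}
By (T2), $B$ is a summand of $F(A)$ for $A:=I(\omega^{-1}\otimes B)$. So $I(B)$ is a summand of $IF(A)\cong A\otimes I(\unit)$, which proves~(a). If $B\notin\cat Q$ then $\omega\otimes B\notin\cat Q$, hence $FI(B)\notin\cat Q$. This proves~(b).

For the other two parts we use the following claim. \emph{Let $\cat P\in\Spc(\cat K)$, and let $\cat S\subseteq\cat L$ be a multiplicative class with $I(S)\notin\cat P$ for all $S\in\cat S$. Then there is a prime $\cat Q$ of $\cat L$ with $F^{-1}(\cat Q)=\cat P$ and $\cat Q\cap\cat S=\emptyset$.}

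To prove it, consider
\begin{align*}
\cat J&:=\{B\in\cat L\mid I(B\otimes B')\in\cat P\textrm{ for all }B'\in\cat L\},\\
\cat S'&:=\{B\in\cat L\mid B\cong F(A)\otimes S\textrm{ for some }A\notin\cat P,\ S\in\cat S\}.
\end{align*}
The first class is a thick tensor ideal because $I$ is exact, and it contains $F(\cat P)$ by~(T1). The second class is multiplicative. They are disjoint, because $I(F(A)\otimes S)\cong A\otimes I(S)$ does not belong to the prime~$\cat P$. Lemma~\ref{Lem:primes} yields a prime $\cat Q\supseteq\cat J$ which is disjoint from~$\cat S'$, and this $\cat Q$ is as claimed.

Taking $\cat S$ to be the isomorphism class of~$\unit$, we see that $\supp(I(\unit))$ lies in the image of $\Spc(F)$. The reverse inclusion is (b) for $B=\unit$. This proves~(c).

Finally let $\cat P'\subseteq F^{-1}(\cat Q)$ be a prime, for some $\cat Q\in\Spc(\cat L)$. By~(b), the claim applies to $\cat P'$ and $\cat S:=\cat L\smallsetminus\cat Q$. It gives a prime $\cat Q'\subseteq\cat Q$ over~$\cat P'$. Hence the image of a closed subset under $\Spc(F)$ is stable under specialization. This image is also closed for the constructible topology, since the map is spectral. A subset of a spectral space with these two properties is closed \cite{Hoc69}, whence~(d).
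\end{proof}

\subsection{Levels and ghosts}

\begin{Rec}
\label{Rec:ghosts}
Let $\cat I$ be a class of objects in a triangulated category, closed under isomorphisms, shifts, finite sums and summands. Set $\cat I_1:=\cat I$. Let $\cat I_{\ell+1}$ consist of the summands of extensions of an object of $\cat I$ by an object of~$\cat I_\ell$. Then $\Thick{\cat I}=\bigcup_\ell\cat I_\ell$. A morphism $f$ is an \emph{$\cat I$-ghost} if $\Hom(P,f)=0$ for all $P\in\cat I$.

The \emph{ghost lemma} says that a composite of $\ell$ such ghosts is zero whenever its source lies in~$\cat I_\ell$; see \cite{Chr98}. It follows by induction on $\ell$ from the long exact Hom sequences.
\end{Rec}

\section{Induction in equivariant KK-theory}
\label{sec:KK}

All groups are second countable and locally compact, and all C*-algebras are complex and separable. The category $\KK^G$ carries the minimal tensor product. It has countable coproducts, given by $c_0$-direct sums, and the tensor product preserves them. We write $\Loc{\cat E}$ for the smallest triangulated subcategory which contains $\cat E$ and is closed under them. Our reference for this section is \cite[\S\S3--4]{MN06}.

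\subsection{Restriction and induction}
A homomorphism $c\colon H\to G$ induces a tt-functor $c^*\colon\KK^G\to\KK^H$, written $\Res^G_H$ for an inclusion. We only induce from subgroups $H\leq G$ which are compact or open. The functor $\Ind_H^G$ is exact, preserves countable coproducts, can be computed in stages, and satisfies
\begin{equation}\label{eq:projection}
\Ind_H^G(\Res^G_H(A)\otimes B)\cong A\otimes\Ind_H^G(B),\qquad \Ind_H^G(\unit)=\Cont_0(G/H).
\end{equation}
If $U\leq G$ is open, then $\Ind_U^G$ is left adjoint to $\Res^G_U$. The unit of the adjunction is the inclusion of the summand at the trivial coset. For a closed subgroup $H\leq G$, splitting $G/U$ into $H$-orbits gives the Mackey formula
\begin{equation}\label{eq:mackey}
\Res^G_H\Ind_U^G(B)\cong\bigoplus_{HgU}\Ind_{H\cap gUg^{-1}}^H(c_g^*B),\qquad c_g(h):=g^{-1}hg.
\end{equation}

\begin{Rec}
\label{Rec:large}
Following \cite{MN06}, a compact subgroup $K\leq G$ is \emph{large} if it is a maximal compact subgroup of some open almost connected subgroup $U\leq G$. Every compact subgroup is contained in a large one. In a discrete group, every finite subgroup is large.

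For such $K\leq U$, there is a subset $V\subseteq U$ with the following properties \cite[Appendix]{Abe74}: it is stable under conjugation by~$K$, it is $K$-homeomorphic to a finite-dimensional real representation, and multiplication $V\times K\to U$ is a homeomorphism.
\end{Rec}

\begin{Prop}
\label{Prop:large}
If $K\leq G$ is large, then $\Ind_K^G$ is a transfer for $\Res^G_K$.
\end{Prop}

\begin{proof}
Property (T1) is~\eqref{eq:projection}. For (T2), take $U$ and $V$ as above. The subset $U/K$ of $G/K$ is open, closed and $K$-invariant. So $\Res^U_K\Ind_K^U(B)$ is a summand of $\Res^G_K\Ind_K^G(B)$.

An element of $\Ind_K^U(B)$ is a function $f\colon U\to B$ with $f(uk)=k^{-1}f(u)$, and it is determined by its restriction to~$V$. For $k\in K$ and $v\in V$ we have $f(k^{-1}v)=k\cdot f(k^{-1}vk)$. Therefore
\begin{equation}\label{eq:res-ind}
\Res^U_K\Ind_K^U(B)\cong\Cont_0(V)\otimes B
\end{equation}
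with the diagonal action. The object $\omega:=\Cont_0(V)$ is invertible in~$\KK^K$, because $\omega^{\otimes2}\cong\Cont_0(V\otimes_\bbR\bbC)\cong\unit$ by equivariant Bott periodicity.
\end{proof}

\subsection{The Dirac triangle}
As in the Introduction, $\CI\subseteq\KK^G$ denotes the class of compactly induced algebras. By~\eqref{eq:projection}, $\Thick{\CI}$ is a tensor ideal. Let $\CC$ be the class of \emph{weakly contractible} objects, those which restrict to zero on every compact subgroup. Again by~\eqref{eq:projection},
\begin{equation}\label{eq:orthogonal}
A\otimes B\cong0\qquad\textrm{for all }A\in\Loc{\CI}\textrm{ and }B\in\CC.
\end{equation}
Meyer and Nest \cite[\S4]{MN06} construct an exact triangle
\begin{equation}\label{eq:dirac}
\PP\longrightarrow\unit\longrightarrow\NN\longrightarrow\Sigma\PP
\qquad\textrm{with }\PP\in\Loc{\CI}\textrm{ and }\NN\in\CC,
\end{equation}
which is unique up to isomorphism. By \eqref{eq:orthogonal}, we have $\PP\otimes A\cong A$ for $A\in\Loc{\CI}$ and $\NN\otimes B\cong B$ for $B\in\CC$. In particular $\CC$ is a tt-category with unit~$\NN$, equivalent to the Verdier quotient $\KK^G/\Loc{\CI}$.

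\begin{Ter}
The group $G$ satisfies the \emph{strong Baum--Connes conjecture} if $\NN\cong0$, or equivalently if $\CC=0$. This holds for all groups with the Haagerup property, and in particular for amenable groups; see \cite{HK01} and \cite[\S8]{MN06}.
\end{Ter}

\begin{Exa}
\label{Exa:dirac}
Let $U$ be almost connected with maximal compact subgroup~$K$. The cotangent bundle of $U/K$ is $U\times_KW$, where $W$ is the cotangent space at the base point. Kasparov's Dirac element \cite{Kas88} is a morphism
\[
\PP_U:=\Cont_0(U\times_KW)=\Ind_K^U\Cont_0(W)\longrightarrow\unit
\]
in $\KK^U$ which becomes invertible on every compact subgroup. So this is the first map in the triangle \eqref{eq:dirac} for~$U$.
\end{Exa}

\subsection{Finite groups}

\begin{Thm}[\cite{AK18,MN24}]
\label{Thm:AK}
For every finite group~$H$, we have
\[
\unit\in\Thick{\Cont(H/C)\mid C\leq H\textrm{ cyclic}}\subseteq\KK^H .
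\]
\end{Thm}

\begin{proof}
By \cite[Cor.\,3.3]{MN24}, which is deduced from \cite[Cor.\,3.13]{AK18}, the unit lies in the localizing subcategory generated by these algebras. The unit and the generators are compact, in the sense appropriate to countable coproducts \cite[Prop.\,2.9]{Del14}. So the unit already lies in the thick subcategory which they generate \cite[Cor.\,2.4]{Del10}. (Compare \cite[\S6]{DM24}.)
\end{proof}

\section{The covering criterion}
\label{sec:criterion}

Here we prove Theorem~\ref{Thm:intro-criterion}. The group $G$ is arbitrary.

\begin{Prop}
\label{Prop:image}
For a prime $\cat P$ of $\KK^G$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\cat P\in\Cov(G)$.
\item $\Cont_0(G/K)\notin\cat P$ for some large subgroup~$K$.
\item $\CI\not\subseteq\cat P$.
\end{enumerate}
\end{Prop}

\begin{proof}
By restriction in stages, $\Cov(G)$ is the union of the images of $\Spc(\KK^K)$ for $K$ large. By Propositions~\ref{Prop:large} and~\ref{Prop:transfer}(c), such an image equals $\supp(\Cont_0(G/K))$. So (a) and (b) are equivalent.

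Clearly (b) implies~(c). Conversely, by induction in stages, every object of $\CI$ is induced from a large subgroup~$K$. It then lies in $\tensThick{\Cont_0(G/K)}$ by Proposition~\ref{Prop:transfer}(a). So (c) implies~(b).
\end{proof}

\begin{Thm}
\label{Thm:criterion}
The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $G$ has the covering property.
\item $\Spc(\KK^G)$ is covered by the spectra of finitely many compact subgroups.
\item $\unit\in\Thick{\CI}$.
\item $G$ satisfies the strong Baum--Connes conjecture and $\PP\in\Thick{\CI}$.
\end{enumerate}
\end{Thm}

\begin{proof}
If (a) holds, then by Proposition~\ref{Prop:image} no prime contains the tensor ideal $\Thick{\CI}$. Hence this ideal is not proper, which is~(c).

If (c) holds, then $\unit$ is built from finitely many algebras, induced from large subgroups $K_1,\dots,K_m$. By Proposition~\ref{Prop:transfer}(a), no prime contains all the $\Cont_0(G/K_i)$. So the spectra of the $K_i$ cover, by Proposition~\ref{Prop:transfer}(c). Thus (c) implies~(b), which in turn implies~(a).

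Finally, (c) gives $\NN\cong\unit\otimes\NN\cong0$ by~\eqref{eq:orthogonal}. As $\NN\cong0$ implies $\PP\cong\unit$, conditions (c) and (d) are equivalent.
\end{proof}

The second half of condition~(d) is useful on its own, also for groups which fail the strong Baum--Connes conjecture:

\begin{Prop}
\label{Prop:split}
Suppose that $\PP\in\Thick{\CI}$. Then $\Cov(G)=\supp(\PP)$, and there is a homeomorphism
\[
\Spc(\KK^G)\cong\Cov(G)\sqcup\Spc(\CC).
\]
The second summand is empty if and only if $G$ satisfies the strong Baum--Connes conjecture.
\end{Prop}

\begin{proof}
A prime contains $\PP$ or $\NN$ because $\PP\otimes\NN\cong0$, and it cannot contain both because of~\eqref{eq:dirac}. So the spectrum is the disjoint union of the closed subsets $\supp(\PP)$ and $\supp(\NN)$.

A prime in $\Cov(G)$ contains~$\NN$, hence lies in $\supp(\PP)$. Conversely, a prime in $\supp(\PP)$ cannot contain~$\CI$, by our hypothesis. It therefore lies in $\Cov(G)$ by Proposition~\ref{Prop:image}.

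The remaining primes are those containing~$\PP$, or equivalently, containing $\Loc{\CI}=\PP\otimes\KK^G$. They form the spectrum of the quotient~$\CC$, by \cite[Prop.\,3.11]{Bal05}. The spectrum of a tt-category is empty only if the category is zero.
\end{proof}

\begin{Cor}
\label{Cor:connected}
Let $G$ be almost connected, with maximal compact subgroup~$K$. Then
\[
\Spc(\KK^G)\cong\Spc(\KK^K)\sqcup\Spc(\CC).
\]
If $G$ has the Haagerup property, restriction induces $\Spc(\KK^K)\cong\Spc(\KK^G)$.
\end{Cor}

\begin{proof}
Proposition~\ref{Prop:split} applies by Example~\ref{Exa:dirac}. Every compact subgroup is subconjugate to~$K$, so $\Spc(\KK^K)\to\Cov(G)$ is surjective. It is closed by Proposition~\ref{Prop:transfer}(d). It is injective because $\Res^G_K$ is essentially surjective, by \eqref{eq:res-ind} and the invertibility of~$\Cont_0(V)$.
\end{proof}

\section{Covering for groups with a finite-dimensional classifying space}
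\label{sec:finite-dim}

We now prove Theorem~\ref{Thm:intro-finite} together with the last assertion of Theorem~\ref{Thm:intro-discrete}. The plan is to build $\PP$ from the cells of a classifying space, in one step per dimension.

\begin{Hyp}
\label{Hyp:finite}
We assume that $\uE(G/G_0)$ has a finite-dimensional model~$X$. Thus $X$ is a $G/G_0$-CW-complex with compact open isotropy groups, and the fixed set of every compact open subgroup is contractible. We also assume \emph{one} of the following:
\begin{enumerate}
\item[(F1)] Every compact subgroup of $G/G_0$ is subconjugate to one of finitely many compact open subgroups.
\item[(F2)] $G$ is discrete, its finite subgroups have bounded order, and it has finitely many conjugacy classes of elements of finite order.
\end{enumerate}
\end{Hyp}

\begin{Thm}
\label{Thm:finite-dim}
Under Hypotheses~\ref{Hyp:finite} we have $\PP\in\Thick{\CI}$. Consequently
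\[
\Spc(\KK^G)\cong\Cov(G)\sqcup\Spc(\CC),
\]
and $G$ has the covering property if and only if it satisfies the strong Baum--Connes conjecture.
\end{Thm}

Let $\cat U$ be the family of open almost connected subgroups of~$G$. These are the preimages of the compact open subgroups of~$G/G_0$, and every compact subgroup of $G$ lies in one of them. We first transport cellular chains to KK-theory.

\begin{Cons}
\label{Cons:chains}
Let $\cat A_G$ be the following additive category. Its objects are the countable $G$-sets with open stabilizers. A morphism $Y\to Z$ is an equivariant homomorphism $\varphi\colon\bbZ[Y]\to\bbZ[Z]$ such that $\varphi(y)$ is a combination of points fixed by the stabilizer~$G_y$, for every $y\in Y$.

For $y\in Y$, let $\delta_y\colon\unit\to\Cont_0(Y)$ be the $G_y$-equivariant inclusion of the summand at~$y$. By the adjunction for open subgroups, a morphism $\alpha\colon\Cont_0(Y)\to B$ in $\KK^G$ amounts to an arbitrary choice of classes $\alpha\circ\delta_y\in\KK^{G_y}(\unit,B)$, with $y$ running through representatives of the orbits. So we may define $\Cont_0(\varphi)\colon\Cont_0(Y)\to\Cont_0(Z)$ by
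\[
\Cont_0(\varphi)\circ\delta_y=\sum_z n_z\,\delta_z\ \textrm{ in }\KK^{G_y},
\qquad\textrm{where }\varphi(y)=\sum_z n_z\,z .
\]
Conjugating, we see that this formula then holds for all $y\in Y$. It follows at once that we obtain an additive functor $\Cont_0\colon\cat A_G\to\KK^G$, and that it commutes with restriction to open subgroups.
\end{Cons}

\begin{Lem}
\label{Lem:resolution}
Let $0\to P_n\to\cdots\to P_0\to A\to0$ be a complex in $\KK^G$, where each $P_k$ is a coproduct of algebras induced from members of~$\cat U$. Suppose that it is exact after applying $\KK^U(T,\Res^G_U(-))$, for all $U\in\cat U$ and $T\in\KK^U$. Then there is a morphism $Q\to A$, with $Q\in\Thick{P_0,\dots,P_n}$, which becomes invertible on every $U\in\cat U$.
\end{Lem}

\begin{proof}
If $n=0$ we take $Q:=P_0$ and use the Yoneda lemma. Otherwise, choose an exact triangle $A'\to P_0\to A\to\Sigma A'$. Applying the hypothesis to $T$ and its shifts, we get short exact sequences
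\[
0\to\KK^U(T,A')\to\KK^U(T,P_0)\to\KK^U(T,A)\to0 .
\]
By adjunction, $\KK^G(P_k,A')\to\KK^G(P_k,P_0)$ is injective for all~$k$.

The differential $P_1\to P_0$ lifts to a morphism $P_1\to A'$. Its composite with $P_2\to P_1$ vanishes, by the injectivity just noted. The resulting complex $0\to P_n\to\cdots\to P_1\to A'\to0$ satisfies the hypothesis of the lemma, by the displayed sequences. By induction we find $Q'\to A'$ with $Q'\in\Thick{P_1,\dots,P_n}$, invertible on every $U\in\cat U$.

Let $Q$ be a cone of the composite $Q'\to A'\to P_0$. The morphism $Q'\to A'$ and the identity of $P_0$ extend to a morphism of triangles. Its third component $Q\to A$ becomes invertible wherever the other two do.
\end{proof}

\begin{Lem}
\label{Lem:cells}
Assume {\rm(F1)} or~{\rm(F2)}, and let $Y$ be a countable $G$-set with stabilizers in~$\cat U$. Then $\PP\otimes\Cont_0(Y)\in\Thick{\CI}$.
\end{Lem}

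\begin{proof}
Suppose first that (F1) holds. The stabilizers are then subconjugate to finitely many groups $U_1,\dots,U_m\in\cat U$. Grouping the orbits accordingly, we write $\Cont_0(Y)$ as a finite sum of algebras $\Ind_U^G(B)$ with $U\in\cat U$.

Fix such a summand, and let $\PP_U=\Ind_K^U\Cont_0(W)\to\unit$ be as in Example~\ref{Exa:dirac}. The cone of $\PP_U\otimes B\to B$ is weakly contractible in~$\KK^U$. By~\eqref{eq:mackey}, it stays so after induction to~$G$. Hence \eqref{eq:orthogonal} gives
\[
\PP\otimes\Ind_U^G(B)\cong\PP\otimes\Ind_U^G(\PP_U\otimes B)\cong\PP\otimes\Ind_K^G\big(\Cont_0(W)\otimes\Res^U_KB\big),
\]
and this object is compactly induced by~\eqref{eq:projection}.

Now suppose that (F2) holds. It suffices to show that $\Cont_0(Y)$ lies in the tensor ideal $\Thick{\CI}$. The stabilizers fall into finitely many isomorphism classes. So we may assume that $Y=\coprod_jG/\varphi_j(H)$ for a single finite group $H$ and countably many embeddings $\varphi_j\colon H\to G$. The functor
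\[
\Psi\colon\KK^H\to\KK^G,\qquad \Psi(B):=\bigoplus_j\Ind_{\varphi_j(H)}^G\big((\varphi_j^{-1})^*B\big)
\]
is exact, and $\Psi(\unit)=\Cont_0(Y)$. By Theorem~\ref{Thm:AK}, it remains to treat the objects
\[
\Psi(\Cont(H/C))=\bigoplus_j\Cont_0(G/\varphi_j(C))
\]
for $C\leq H$ cyclic. The subgroups $\varphi_j(C)$ fall into finitely many conjugacy classes. Since induction preserves coproducts, each of these objects is a finite sum of compactly induced algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:finite-dim}]
The group $G/G_0$ has only countably many compact open subgroups, each of countable index. Passing to a subcomplex, we may therefore assume that $X$ has countably many cells. Let $X_k$ be the $G$-set of $k$-cells, with invariant orientations, and let $n:=\dim X$.

The stabilizer of a cell fixes its boundary pointwise. So the augmented cellular chain complex of $X$ is a complex in~$\cat A_G$, and Construction~\ref{Cons:chains} turns it into a complex
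\begin{equation}\label{eq:cellular}
0\to\Cont_0(X_n)\to\cdots\to\Cont_0(X_0)\to\unit\to0
\end{equation}
in~$\KK^G$. For $U\in\cat U$, the space $X$ is $U$-equivariantly contractible by the equivariant Whitehead theorem. A cellular $U$-contraction preserves all fixed subcomplexes, so it defines a chain contraction in~$\cat A_U$. Hence the restriction of \eqref{eq:cellular} to $U$ is a contractible complex.

Lemma~\ref{Lem:resolution} now provides a morphism $Q\to\unit$ with weakly contractible cone and with $Q\in\Thick{\Cont_0(X_0),\dots,\Cont_0(X_n)}$. By \eqref{eq:orthogonal} and Lemma~\ref{Lem:cells},
\[
\PP\cong\PP\otimes Q\in\Thick{\PP\otimes\Cont_0(X_0),\dots,\PP\otimes\Cont_0(X_n)}\subseteq\Thick{\CI}.
\]
The other assertions follow from Proposition~\ref{Prop:split}.
\end{proof}

\section{Quillen stratification for discrete groups}
\label{sec:quillen}

From now on $G$ is countable and discrete. The aim of this section is Theorem~\ref{Thm:intro-colimit}.

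\begin{Not}
For a homomorphism $c\colon H\to K$ we write
\[
c_*:=\Spc(c^*)\colon\Spc(\KK^H)\to\Spc(\KK^K).
\]
This map preserves inclusions of primes. If $H,K\leq G$ and $c$ is induced by conjugation in~$G$, then $c^*\Res^G_K\cong\Res^G_H$. So $c_*$ is a map over $\Spc(\KK^G)$.
\end{Not}

\begin{Def}
Let $H\leq G$ be finite and let $\cat Q\in\Spc(\KK^H)$. The pair $(H,\cat Q)$ is \emph{primitive} if $\cat Q$ does not come from any proper subgroup of~$H$.
\end{Def}

By Proposition~\ref{Prop:transfer}, this means that $\cat Q$ contains every algebra induced from a proper subgroup. By Theorem~\ref{Thm:AK}, it forces $H$ to be cyclic.

\begin{Lem}
\label{Lem:primitive}
Let $(H,\cat Q)$ and $(K,\cat R)$ be primitive pairs with the same image $\cat P$ in $\Spc(\KK^G)$. Then there is an isomorphism $d\colon K\to H$, induced by conjugation in~$G$, with $d_*(\cat R)=\cat Q$.
\end{Lem}

\begin{proof}
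Let $M$ be the finite set of homomorphisms $H\to K$ induced by conjugation. We first show that for every object $S\notin\cat R$ there is some $c\in M$ with $c^*S\notin\cat Q$.

By Proposition~\ref{Prop:transfer}(b) we have $\Ind_K^G(S)\notin\cat P$, that is, $\Res^G_H\Ind_K^G(S)\notin\cat Q$. The sum \eqref{eq:mackey} may be infinite, and primes need not be closed under coproducts. However, each summand depends only on a pair $(L,c)$, consisting of a subgroup $L\leq H$ and a homomorphism $c\colon L\to K$. There are finitely many such pairs. So we can rewrite the formula as a \emph{finite} sum
\[
\Res^G_H\Ind_K^G(S)\cong\bigoplus_{(L,c)}\Ind_L^H(c^*S)\otimes\Cont_0(J_{L,c}),
\]
where each $J_{L,c}$ is a countable set with trivial action. The terms with $L\neq H$ lie in~$\cat Q$, by primitivity. So some term with $L=H$ does not, as required.

In particular $M$ is not empty. Moreover, a single $c\in M$ works for all~$S$. If not, choose for each $c\in M$ an object $S_c\notin\cat R$ with $c^*S_c\in\cat Q$. Then $S:=\bigotimes_{c\in M}S_c\notin\cat R$ contradicts what we have just shown. Thus there is a $c\in M$ with $c_*(\cat Q)\subseteq\cat R$.

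By symmetry, there is a $d\colon K\to H$ induced by conjugation with $d_*(\cat R)\subseteq\cat Q$. Both $c$ and $d$ are injective, hence they are isomorphisms. The automorphism $\alpha:=dc$ of $H$ has some finite order~$n$, and
\[
\alpha_*(\cat Q)\subseteq d_*(\cat R)\subseteq\cat Q .
\]
Iterating, we get $\cat Q=\alpha_*^n(\cat Q)\subseteq\alpha_*(\cat Q)$. So both inclusions are equalities.
\end{proof}

\begin{Thm}
\label{Thm:colimit}
The canonical continuous map
\[
\pi\colon\colim_{C\in\cat C_G}\Spc(\KK^C)\longrightarrow\Cov(G)
\]
is bijective. It is a homeomorphism if $G$ has finitely many conjugacy classes of elements of finite order.
\end{Thm}

\begin{proof}
By induction on the order, every prime of a finite subgroup comes from a primitive pair. Primitive pairs are cyclic, so $\pi$ is surjective. For the same reason, every point of the colimit is represented by a primitive pair. Hence $\pi$ is injective by Lemma~\ref{Lem:primitive}.

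Under the finiteness assumption, let $C_1,\dots,C_m$ represent the conjugacy classes of finite cyclic subgroups. The map from $\coprod_i\Spc(\KK^{C_i})$ to the colimit is a continuous surjection. Its composite with $\pi$ is closed, by Proposition~\ref{Prop:transfer}(d). It follows that $\pi$ is closed.
\end{proof}

\begin{Cor}
\label{Cor:torsion-free}
Let $G$ be a group of finite cohomological dimension which satisfies the strong Baum--Connes conjecture. Then forgetting the action induces a homeomorphism $\Spc(\KK)\cong\Spc(\KK^G)$.
\end{Cor}

\begin{proof}
Such a group is torsion-free and has a finite-dimensional model for $EG=\uE G$. Now combine Theorems~\ref{Thm:finite-dim} and~\ref{Thm:colimit}.
\end{proof}

\begin{Rem}
By Balmer's classification \cite[Thm.\,4.10]{Bal05}, the corollary has the following concrete meaning. For two $G$-C*-algebras $A$ and~$B$, some tensor power of $A$ lies in $\tensThick{B}\subseteq\KK^G$ if and only if the same holds for the underlying algebras in~$\KK$.
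\end{Rem}

\section{Obstructions to covering}
\label{sec:obstructions}

It remains to prove the necessity of conditions (b)--(d) in Theorem~\ref{Thm:intro-discrete}. Suppose that the countable discrete group $G$ has the covering property. By Theorem~\ref{Thm:criterion}, there are finite subgroups $H_1,\dots,H_m$ and an integer $\ell\geq1$ such that
\begin{equation}\label{eq:level}
\unit\in\cat I_\ell .
\end{equation}
Here $\cat I$ is the class of summands of finite sums of algebras induced from the~$H_i$, and the notation is that of Recollection~\ref{Rec:ghosts}. Call a subgroup of $G$ \emph{small} if it is subconjugate to one of the~$H_i$.

\begin{Lem}
\label{Lem:finite-ghosts}
Let $F\leq G$ be finite. In $\KK^F$, any composite of $\ell$ morphisms which vanish on all small subgroups of $F$ is zero.
\end{Lem}

\begin{proof}
Let $\cat I^F\subseteq\KK^F$ be the class of summands of finite sums of algebras induced from small subgroups of~$F$. The group $F$ has finitely many subgroups, so \eqref{eq:mackey} shows that $\Res^G_F(\cat I)\subseteq\cat I^F$. Hence $\unit\in(\cat I^F)_\ell$. By~\eqref{eq:projection}, $\cat I^F$ is stable under tensoring with arbitrary objects, and therefore $(\cat I^F)_\ell=\KK^F$. The morphisms in the statement are $\cat I^F$-ghosts by adjunction, so the ghost lemma applies.
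\end{proof}

\begin{Thm}
\label{Thm:obstructions}
In the situation of~\eqref{eq:level}:
\begin{enumerate}[\rm(a)]
\item Every element of finite order in $G$ is conjugate into one of the~$H_i$.
\item The orders of the finite subgroups of $G$ are bounded in terms of $\ell$ and $N:=\max_i|H_i|$.
\item $\cd_\bbQ(G)<\ell$.
\end{enumerate}
\end{Thm}

\begin{proof}
For~(a), let $F=\langle g\rangle$ be cyclic of order~$n$, and let $\chi$ be a faithful one-dimensional character of~$F$. Consider
\[
a:=\prod_{p\mid n,\ p\textrm{ prime}}(1-\chi^{n/p})\ \in\ \Rep(F)=\End_{\KK^F}(\unit).
\]
This element restricts to zero on every proper subgroup of~$F$. Its character does not vanish at~$g$, so $a^\ell\neq0$. By Lemma~\ref{Lem:finite-ghosts}, $F$ itself must be small.

For~(b), we first bound the rank of an elementary abelian subgroup $E\cong(\bbZ/p)^r$. The ring $\Rep(E)$ is detected on cyclic subgroups, so we have to introduce coefficients. Let $B$ be the Cuntz algebra $\mathcal O_{p+1}$ with the trivial action. It has $K_0(B)=\bbZ/p$ and $K_1(B)=0$. By the universal coefficient theorem, $p\cdot\mathrm{id}_B=0$ in $\KK$, and hence in $\KK^L$ for all $L\leq E$. Let $\chi_1,\dots,\chi_r$ be a basis of the character group of~$E$, and put $y_j:=\chi_j-1$. As $\Rep(E)$-modules,
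\[
\KK^E(\unit,B)\cong\Rep(E)/p=\mathbb F_p[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p).
\]

A small subgroup $L\leq E$ has rank at most $s:=\lfloor\log_2N\rfloor$. So the augmentation ideal of $\Rep(L)/p$ has vanishing $e$-th power, where $e:=(s+1)(p-1)$. Hence any monomial $a$ of degree $e$ in the $y_j$ restricts to an element of $p\Rep(L)$, and the endomorphism $a\otimes\mathrm{id}_B$ of $B$ vanishes on~$L$.

Suppose that $r\geq\ell(s+1)$. Then the nonzero monomial $\prod_jy_j^{p-1}$ is divisible by a product of $\ell$ monomials of degree~$e$. That product acts nontrivially on $\KK^E(\unit,B)$, which contradicts Lemma~\ref{Lem:finite-ghosts}. Therefore $r<\ell(s+1)$.

By~(a), elements of finite order have order at most~$N$. So every finite abelian $p$-subgroup has order at most $N^{\ell(s+1)}$. In a finite $p$-group~$P$, a maximal abelian normal subgroup $A$ is its own centralizer, whence $|P|\leq|A|\cdot|\Aut(A)|$. This bounds the Sylow subgroups of any finite subgroup of~$G$. Only primes $p\leq N$ occur, so (b) follows.

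For~(c), we send a $G$-C*-algebra $A$ to its rationalized K-theory spectrum with the induced $G$-action. This functor is reduced, semiexact and stable in the sense of Bunke--Engel--Land, since these properties can be checked on underlying spectra. By their universal property \cite[Thms.\,1.3 and~1.5]{BEL}, it induces an exact functor on~$\KK^G$. Identifying rational spectra with complexes of vector spaces, we obtain an exact functor
\[
\Phi\colon\KK^G\longrightarrow\mathrm D(\bbQ G)
\qquad\textrm{with}\qquad H_*\Phi(A)\cong K_*(A)\otimes\bbQ .
\]
The action on $\unit$ is trivial, so $\Phi(\unit)\cong\bigoplus_{k\in\bbZ}\bbQ[2k]$.

Let $\cat E\subseteq\mathrm D(\bbQ G)$ be the class of complexes with projective homology. Such a complex is the sum of its shifted homology modules. Hence every morphism which is zero on homology is an $\cat E$-ghost. For $H$ finite, the homology of $\Phi(\Ind_H^GB)$ is induced from $\bbQ H$ and is therefore projective. So $\Phi(\cat I)\subseteq\cat E$, and \eqref{eq:level} shows that $\bbQ\in\cat E_\ell$.

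Now let $\Omega^0=\bbQ,\Omega^1,\Omega^2,\dots$ be the syzygies in a projective resolution of the trivial module. The connecting morphisms $\Omega^k[k]\to\Omega^{k+1}[k+1]$ are zero on homology. By the ghost lemma, the composite $\bbQ\to\Omega^\ell[\ell]$ vanishes. Under the isomorphism $\Ext^\ell(\bbQ,\Omega^\ell)\cong\Ext^1(\Omega^{\ell-1},\Omega^\ell)$, this composite is the class of the chosen projective presentation of~$\Omega^{\ell-1}$. So $\Omega^{\ell-1}$ is projective, that is, $\cd_\bbQ(G)\leq\ell-1$.
\end{proof}

Together with Theorems~\ref{Thm:criterion} and~\ref{Thm:finite-dim}, this proves Theorem~\ref{Thm:intro-discrete}. By part~(a), the last hypothesis of Theorem~\ref{Thm:colimit} is automatic under the covering property:

\begin{Cor}
If a countable discrete group $G$ has the covering property, then $\Spc(\KK^G)\cong\colim_{C\in\cat C_G}\Spc(\KK^C)$. \qed
\end{Cor}

In many classes of groups, our necessary and sufficient conditions coincide.

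\begin{Cor}
\label{Cor:classes}
Let $G$ be a countable discrete group.
\begin{enumerate}[\rm(a)]
\item Suppose that $G$ is elementary amenable. Then $G$ has the covering property if and only if it has finite Hirsch length, a bound on the orders of its finite subgroups, and finitely many conjugacy classes of elements of finite order.
\item Suppose that $G$ is finitely generated and linear in characteristic zero. Then $G$ has the covering property if and only if it satisfies the strong Baum--Connes conjecture, has finite virtual cohomological dimension, and has finitely many conjugacy classes of elements of finite order.
\end{enumerate}
\end{Cor}

\begin{proof}
We apply Theorem~\ref{Thm:intro-discrete}. In case~(a), the strong Baum--Connes conjecture holds by~\cite{HK01}. The Hirsch length is at most $\cd_\bbQ(G)$ by~\cite{Hil91}. If it is finite, then $\uE G$ has a finite-dimensional model by~\cite{FN07}.

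In case~(b), the group is virtually torsion-free by Selberg's lemma, so its finite subgroups have bounded order. If $\cd_\bbQ(G)$ is finite, it bounds the Hirsch lengths of the unipotent subgroups, and then the virtual cohomological dimension is finite by~\cite{AS82}. Conversely, a group of finite virtual cohomological dimension has a finite-dimensional $\uE G$ by a construction of Serre; see \cite[Ch.\,VIII]{Bro82}.
\end{proof}

\begin{Exa}
A countable abelian group has the covering property exactly when it has finite rank and finite torsion subgroup. A countable locally finite group has it only if it is finite. The wreath products $\bbZ/2\wr\bbZ$ and $\bbZ\wr\bbZ$ do not have it.

Thompson's group $F$ is finitely presented and torsion-free, and it has the Haagerup property~\cite{Far03}. It contains free abelian subgroups of every finite rank, so it does not have the covering property either. For all these counterexamples, restriction to finite subgroups detects the vanishing of every object of~$\KK^G$, and yet it misses some primes.
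\end{Exa}

\begin{thebibliography}{MNN17}

\bibitem[Abe74]{Abe74}
Herbert Abels.
\newblock Parallelizability of proper actions, global $K$-slices and maximal compact subgroups.
\newblock {\em Math. Ann.}, 212:1--19, 1974.

\bibitem[AK18]{AK18}
Yuki Arano and Yosuke Kubota.
\newblock A categorical perspective on the Atiyah--Segal completion theorem in KK-theory.
\newblock {\em J. Noncommut. Geom.}, 12(2):779--821, 2018.

\bibitem[AS82]{AS82}
Roger~C. Alperin and Peter~B. Shalen.
\newblock Linear groups of finite cohomological dimension.
\newblock {\em Invent. Math.}, 66(1):89--98, 1982.

\bibitem[Bal05]{Bal05}
Paul Balmer.
\newblock The spectrum of prime ideals in tensor triangulated categories.
\newblock {\em J. Reine Angew. Math.}, 588:149--168, 2005.

\bibitem[Bal16]{Bal16}
Paul Balmer.
\newblock Separable extensions in tensor-triangular geometry and generalized Quillen stratification.
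\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 49(4):907--925, 2016.

\bibitem[Bal18]{Bal18}
Paul Balmer.
\newblock On the surjectivity of the map of spectra associated to a tensor-triangulated functor.
\newblock {\em Bull. Lond. Math. Soc.}, 50(3):487--495, 2018.

\bibitem[BEL]{BEL}
Ulrich Bunke, Alexander Engel, and Markus Land.
\newblock A stable $\infty$-category for equivariant KK-theory.
\newblock arXiv:2102.13372.

\bibitem[Bro82]{Bro82}
Kenneth~S. Brown.
\newblock {\em Cohomology of groups}, volume~87 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1982.

\bibitem[Chr98]{Chr98}
J.~Daniel Christensen.
\newblock Ideals in triangulated categories: phantoms, ghosts and skeleta.
\newblock {\em Adv. Math.}, 136(2):284--339, 1998.

\bibitem[Del10]{Del10}
Ivo Dell'Ambrogio.
\newblock Tensor triangular geometry and $KK$-theory.
\newblock {\em J. Homotopy Relat. Struct.}, 5(1):319--358, 2010.

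\bibitem[Del14]{Del14}
Ivo Dell'Ambrogio.
\newblock Equivariant Kasparov theory of finite groups via Mackey functors.
\newblock {\em J. Noncommut. Geom.}, 8(3):837--871, 2014.

\bibitem[DM21]{DM21}
Ivo Dell'Ambrogio and Ralf Meyer.
\newblock The spectrum of equivariant Kasparov theory for cyclic groups of prime order.
\newblock {\em Ann. K-Theory}, 6(3):543--558, 2021.

\bibitem[DM24]{DM24}
Ivo Dell'Ambrogio and Rub\'en Martos.
\newblock Stratification in equivariant Kasparov theory.
\newblock arXiv:2412.21109, 2024.

\bibitem[Far03]{Far03}
Daniel~S. Farley.
\newblock Proper isometric actions of Thompson's groups on Hilbert space.
\newblock {\em Int. Math. Res. Not.}, (45):2409--2414, 2003.

\bibitem[FN07]{FN07}
Ram\'on~J. Flores and Brita E.~A. Nucinkis.
\newblock On Bredon homology of elementary amenable groups.
\newblock {\em Proc. Amer. Math. Soc.}, 135(1):5--11, 2007.

\bibitem[Hil91]{Hil91}
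Jonathan~A. Hillman.
\newblock Elementary amenable groups and $4$-manifolds with Euler characteristic~$0$.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 50(1):160--170, 1991.

\bibitem[HK01]{HK01}
Nigel Higson and Gennadi Kasparov.
\newblock $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space.
\newblock {\em Invent. Math.}, 144(1):23--74, 2001.

\bibitem[Hoc69]{Hoc69}
Melvin Hochster.
\newblock Prime ideal structure in commutative rings.
\newblock {\em Trans. Amer. Math. Soc.}, 142:43--60, 1969.

\bibitem[Kas88]{Kas88}
Gennadi Kasparov.
\newblock Equivariant $KK$-theory and the Novikov conjecture.
\newblock {\em Invent. Math.}, 91(1):147--201, 1988.

\bibitem[L\"uc05]{Luc05}
Wolfgang L\"uck.
\newblock Survey on classifying spaces for families of subgroups.
\newblock In {\em Infinite groups: geometric, combinatorial and dynamical aspects}, volume 248 of {\em Progr. Math.}, pages 269--322. Birkh\"auser, 2005.

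\bibitem[Mey08]{Mey08}
Ralf Meyer.
\newblock Homological algebra in bivariant $K$-theory and other triangulated categories.~II.
\newblock {\em Tbil. Math. J.}, 1:165--210, 2008.

\bibitem[MN06]{MN06}
Ralf Meyer and Ryszard Nest.
\newblock The Baum--Connes conjecture via localisation of categories.
\newblock {\em Topology}, 45(2):209--259, 2006.

\bibitem[MN24]{MN24}
Ralf Meyer and George Nadareishvili.
\newblock A universal coefficient theorem for actions of finite groups on C*-algebras.
\newblock arXiv:2406.11787, 2024.

\bibitem[MNN17]{MNN17}
Akhil Mathew, Niko Naumann, and Justin Noel.
\newblock Nilpotence and descent in equivariant stable homotopy theory.
\newblock {\em Adv. Math.}, 305:994--1084, 2017.

\end{thebibliography}

\end{document}
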